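# Double-layer Bose–Einstein condensates: Transverse inertia, and reduction to two dimensions with controlled accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reduce the three-dimensional (3D) Gross–Pitaevskii equation (GPE) to two dimensions for a repulsive condensate split in two layers by the potential $2z^2+\zeta^2/z^2$. The interaction energy is comparable to the transverse level spacing, and the only small parameter is the ratio $\varepsilon$ of the planar and transverse frequency scales. The resulting 2D equation includes the inertia of the transverse flow and stays smooth at zeros of the wave function. We prove that it reproduces the column density of the 3D solution with error $O(\varepsilon^4)$. This holds for smooth, transversely prepared inputs, with or without vorticity, as long as the limiting planar flow is smooth. The 2D solution is obtained from two runs of a forced nonpolynomial Schrödinger equation (NPSE), and a scheme with $N$ runs has error $O(\varepsilon^N)$ for any $N\ge2$. We also prove that no NPSE with a local repulsive nonlinearity can improve on order $\varepsilon^2$, and that the error of the NPSE previously proposed for this trap does not vanish as $\varepsilon\to0$.

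## I. Introduction

Tight traps let Bose–Einstein condensates display solitons, vortices and sound in effectively low dimension. The theory of such settings relies on equations from which the confined directions have been eliminated.

The best-known reduction is the NPSE of Salasnich, Parola and Reatto [1], which treats the transverse width as a variational parameter. Dos Santos, Malomed and Cardoso [2] extended it to the double-layer trap and found close numerical agreement with the 3D GPE. Muñoz Mateo and Delgado [3] used the chemical potential of the transverse nonlinear ground state (GS) instead. Other refinements include a dynamical width [4], gradients of the width [5], more general traps [6], and weak-coupling expansions [7]. These models are derived variationally or formally, and tested numerically.

Error bounds have been proved for weak nonlinearity [8], where averaging extends to high orders [9], and for a semiclassical regime by Bao, Le Treust and Méhats [10]. In those works the interaction energy is small compared with the transverse level spacing. They do not cover the crossover regime, for which the NPSE is intended.

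In this work we derive a 2D equation for the crossover regime, prove that its error is of fourth order, and show that no NPSE reaches this accuracy. Its inertial term is analogous to the vertical kinetic energy in the Serre–Green–Naghdi theory of water waves [11]. The proofs use Grenier's amplitude–phase representation [12,13], an expansion of space-adiabatic type [14] (see [15] for nonlinear adiabatic theorems), and a modulated energy [16], which we adapt to the transverse flow.

The model, the transverse GS and the 2D equation are presented in Sec. II. Upper and lower bounds on the errors are proved in Sec. III, and Sec. IV gives the conclusions. All results are analytical.

## II. The effective two-dimensional equation and analytical considerations

### A. Basic equations

The GPE of Ref. [2] has unit norm, nonlinearity $2\pi g|\psi|^2\psi$, and potential $\zeta^2/z^2+2z^2+\lambda^2(x^2+y^2)/2$. We take $g,\zeta>0$ and set $\varepsilon=\lambda$. Multiplying $x,y,t$ by $\varepsilon$ and $\psi$ by $\sqrt{2\pi g}$ gives

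$$
i\varepsilon\psi_t=\Big(-\frac{\varepsilon^2}{2}\Delta+U+H+|\psi|^2\Big)\psi,\qquad H=-\frac12\partial_z^2+\frac{\zeta^2}{z^2}+2z^2. \tag{1}
$$

Here $\nabla$ and $\Delta$ act on $(x,y)$. The norm is now $2\pi g\lambda^2$, and it stays of order one as $\varepsilon\to0$. For instance, it equals $2\pi$ for the values $g=100$, $\lambda=0.1$ used in Ref. [2].

We allow $U=\Omega^2(x^2+y^2)/2+U_1$, where $\Omega\ge0$ and $U_1$ is a real function in the Schwartz class $\mathcal S(\mathbb R^2)$. Reference [2] has $\Omega=1$ and $U_1=0$.

Wave functions are even in $z$. The product $\langle f,k\rangle=\int\bar fk\,dz$ has norm $\|\cdot\|_z$, while $\|\cdot\|$ is the $L^2$ norm in all spatial variables. The operator $H$ is the Friedrichs extension. Its form domain $\mathcal Q$, with squared norm $\langle f,Hf\rangle$, consists of bounded functions and is closed under multiplication.

For fixed $\varepsilon$, inputs in the domain of the linear Hamiltonian generate global solutions of Eq. (1), which are continuous in that domain and $C^1$ in $L^2$. Indeed, the Mehler and Hille–Hardy kernels give the usual short-time $|t|^{-3/2}$ bound, because $\sqrt s\,J_\nu(s)$ is bounded for $\nu\ge1/2$. The Strichartz theory of the defocusing cubic equation [17] then applies.

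We consider planar wave functions $\Phi=ae^{i\theta/\varepsilon}$, with complex $a$ and real $\theta$, for $0\le t\le T$, where $\Omega T<\pi/2$. The pair $(a,\theta)$ is called *regular* if $a$ and

$$
\theta+\mu_0t+\tfrac12\Omega(x^2+y^2)\tan\Omega t \tag{2}
$$

are bounded in $\mathcal S$, with all time derivatives, uniformly in $\varepsilon$. Here $\mu_0$ is the lowest eigenvalue of $H$. For planar fields, $O(\varepsilon^k)$ refers to the same bounds. Zeros of $a$ are allowed. Constants $C$ may depend on $T$, the potentials, the input and the order of approximation, but not on $\varepsilon$.

### B. The transverse wave function: analytical results

For column density $n\ge0$, let $\chi(z;n)$ be the positive normalized minimizer of $\langle\chi,H\chi\rangle+(n/2)\int\chi^4dz$. It is unique by strict convexity in $\chi^2$, and obeys

$$
h\chi=0,\qquad h=H+n\chi^2-\mu(n). \tag{3}
$$

Thus $\chi$ is the GS of $h$. On the orthogonal complement of $\chi$, whose projector is denoted $\Pi$, the operator $h$ has a gap that is uniform for bounded $n$. By the implicit-function theorem, $\mu$ and $\chi\in D(H)$ are analytic in $n\ge0$.

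Primes stand for $d/dn$. Differentiating Eq. (3) gives

$$
(h+2n\chi^2)\gamma=2n\mu'\chi,\qquad \gamma\equiv\chi+2n\chi',\qquad\langle\gamma,\chi\rangle=1. \tag{4}
$$

Pairing with $\gamma$ shows that $\mu'>0$ for $n>0$, and $\mu'(0)=\int\chi^4dz>0$.

Besides $\mu$, the 2D equation contains two coefficients:

$$
\kappa=\|\chi'\|_z^2,\qquad m=2\langle\chi',u\rangle,\qquad\text{where } hu=\chi',\ \ \langle\chi,u\rangle=0. \tag{5}
$$

Differentiating $hu=\chi'$ and pairing with $u$ yields

$$
2\langle\chi',u'\rangle+\langle u,h'u\rangle=m'/2,\qquad h'=\gamma\chi-\mu'. \tag{6}
$$

When the density changes at unit rate, the gas moves along $z$ with velocity $\beta$, where

$$
(\chi^2)'+\partial_z(\chi^2\beta)=0,\qquad\beta|_{z=0}=0. \tag{7}
$$

One has $\partial_z(u/\chi)=\beta$ and $m=\int\chi^2\beta^2dz$, so $m$ measures the inertia of this motion.

We need the following bounds, uniformly for bounded $n$:

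$$
|\beta|+|\beta'|+|\partial_z\beta|\le C,\qquad|\partial_z\beta'|\le C(1+|z|). \tag{8}
$$

To prove them, take $z>0$ and set $\ell=\partial_z\ln\chi$ and $\alpha=\frac12+\sqrt{\frac14+2\zeta^2}$. Since $n\chi^2$ is bounded, the standard asymptotics of Eq. (3) [18] give $\ell=\alpha/z+O(z)$ at zero and $\ell=-2z+O(1/z)$ at infinity. The Riccati equation for $\ell$ then shows that $\partial_z\ell$ is bounded at infinity.

Let $L=\ln(2+z)$. If $|k|\le CL^j$ and $\int_0^\infty\chi^2k\,dz=0$, these asymptotics imply

$$
I[k]\equiv\chi^{-2}\int_0^z\chi^2k\,dz=-\chi^{-2}\int_z^\infty\chi^2k\,dz=O\Big(\frac{zL^j}{1+z^2}\Big).
$$

The ratios $\eta_1=\chi'/\chi$ and $\eta_2=\chi''/\chi$ obey $\partial_z\eta_1=2I[h']$ and $\partial_z\eta_2=2I[h''+2h'\eta_1]$, with bounded $h'$ and $h''$. Hence $\eta_j=O(L^j)$. Next,

$$
\beta=-2I[\eta_1],\qquad\beta'=-2I[\eta_2+\eta_1^2]-2\eta_1\beta,\qquad\partial_z\beta=-2\eta_1-2\ell\beta.
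$$

These relations, with the $n$ derivative of the last one, give Eq. (8) except for the bound on $\partial_z\beta$ at infinity. That bound follows from

$$
\partial_z\beta=2\chi^{-2}\int_z^\infty\chi^2(\partial_z\eta_1+\beta\,\partial_z\ell)\,dz=O(1/z).
$$

The low-density form of $\mu$ can be found explicitly. The eigenvalues of $H$ are $\mu_0+4k$, with $\mu_0=2\alpha+1$. Its normalized eigenfunctions are

$$
e_k=\sqrt{k!/(\alpha+\tfrac12)_k}\;L_k^{(\alpha-1/2)}(2z^2)\,e_0,\qquad e_0\propto|z|^\alpha e^{-z^2}.
$$

With $c_k=\langle e_k,e_0^3\rangle$, perturbation theory (cf. [7]) gives $\chi'|_{n=0}=-\sum_{k\ge1}c_ke_k/4k$ and

$$
\mu=\mu_0+c_0n-3n^2\sum_{k\ge1}\frac{c_k^2}{4k}+O(n^3). \tag{9}
$$

Integrating the Laguerre generating function against $e_0^4$, we find

$$
c_k=c_0l_k\sqrt{\frac{k!}{(\alpha+\frac12)_k}},\qquad\sum_{k\ge0}l_ks^k=\frac{(1-s)^\alpha}{(1-s/2)^{2\alpha+1/2}}. \tag{10}
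$$

In particular, $l_1=1/4$ and $l_2=(3-8\alpha)/32\ne0$. It also follows that $\kappa(0)>0$.

In the NPSE of Ref. [2], $\mu$ is replaced by

$$
\mu_V=\frac{\mu_0}{2}\big(5\sigma^2-3\sigma^{-2}\big),\qquad\sigma^4-1=\frac{c_0n\sigma}{2\mu_0}. \tag{11}
$$

This function is analytic, has $\mu_V'>0$, and expands as $\mu_0+c_0n-3c_0^2n^2/(32\mu_0)+\dots$. It therefore retains exactly the term $k=1$ of the sum in Eq. (9). At $\zeta=1$ the first three terms are in the ratio $896:676:625$, so Eq. (11) captures less than 41% of the quintic coefficient.

### C. Derivation of the two-dimensional equation

Set $n=|\Phi|^2$ and define

$$
\Sigma=n_t-i\varepsilon\nabla n\cdot\nabla,\qquad\Sigma^\dagger k=n_tk-i\varepsilon\nabla\cdot(k\nabla n).
$$

The Lagrangian density of the reduced model is

$$
\begin{aligned}
\mathcal L={}&\mathrm{Re}(i\varepsilon\bar\Phi\Phi_t)-\frac{\varepsilon^2}{2}|\nabla\Phi|^2-Un-\int_0^n\mu(s)\,ds\\
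&+\frac{\varepsilon^2}{2}\Big[m(n)|\Sigma\Phi|^2-n\kappa(n)|\nabla n|^2\Big].
\end{aligned}\tag{12}
$$

Its Euler–Lagrange equation is

$$
\boxed{\,i\varepsilon\Phi_t=\Big[-\frac{\varepsilon^2}{2}\Delta+U+\mu(n)\Big]\Phi+\varepsilon^2\mathcal C,\qquad\mathcal C=W\Phi-\frac12\Sigma^\dagger(m\Sigma\Phi)\,} \tag{13}
$$

with the real potential

$$
\begin{aligned}
W&=\partial_t\big[m\,\mathrm{Re}(\bar\Phi\,\Sigma\Phi)\big]+\varepsilon\nabla\cdot\big[m\,\mathrm{Im}(\overline{\Sigma\Phi}\,\nabla\Phi)\big]-\tfrac12m'|\Sigma\Phi|^2+W_\kappa,\\
W_\kappa&=-n\kappa\Delta n-\tfrac12(n\kappa)'|\nabla n|^2.
\end{aligned}\tag{14}
$$

No term is singular at $\Phi=0$. Dropping $\mathcal C$ gives the equation of Ref. [3] with the exact $\mu(n)$. We now show that Eq. (13) follows from Eq. (1).

#### 1. Reconstruction of the 3D wave function

Let $(a,\theta)$ be regular and satisfy

$$
\theta_t+\tfrac12|\nabla\theta|^2+U+\mu(n)=-\varepsilon^2\omega,\qquad\mathcal Ta=E, \tag{15}
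$$

where $\omega=O(1)$ is real and

$$
\mathcal T=i\big(\partial_t+\nabla\theta\cdot\nabla+\tfrac12\Delta\theta\big)+\tfrac\varepsilon2\Delta.
$$

On amplitudes, $\Sigma$ acts as $\nu-i\varepsilon\nabla n\cdot\nabla$, with $\nu=n_t+\nabla\theta\cdot\nabla n$. For $N\ge2$, define

$$
\varphi=e^{i\theta/\varepsilon}f,\qquad f=a\chi+\xi,\qquad\xi=\sum_{k=1}^N\varepsilon^k\xi_k-\frac{\varepsilon^2}{2}\|u\|_z^2(\Sigma^2a)\chi, \tag{16}
$$

with $\xi_k\perp\chi$. Substituting $\varphi$ in Eq. (1), the left-hand side minus the right-hand side is $e^{i\theta/\varepsilon}\rho$, where

$$
\rho=\varepsilon\mathcal Tf+\varepsilon^2\omega f-h\xi-\delta f,\qquad\delta=|f|^2-n\chi^2. \tag{17}
$$

Treat $a,\theta,\omega$ as given. The coefficient of $\varepsilon^k$ in $\Pi\rho$ vanishes if

$$
h\xi_k+2\Pi\big[\chi^2a\,\mathrm{Re}(\bar a\xi_k)\big]
$$

equals a known expression in $\xi_1,\dots,\xi_{k-1}$, which lies in $\mathcal Q$. This real-linear operator is symmetric and bounded below by the gap of $h$. It depends smoothly on $a$, including at $a=0$. Hence every $\xi_k\in D(H)$ is uniquely determined. It is a polynomial in derivatives of $a,\bar a,\theta,\omega$, with coefficients smooth in $a$.

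The first term is $\xi_1=ia\nu u$, so $\delta=O(\varepsilon^2)$. Using $\langle\chi,\chi'\rangle=0$, we obtain, with $z$ dependence measured in $\mathcal Q$,

$$
\rho=r\chi+O(\varepsilon^{N+1}),\qquad r=\varepsilon\mathcal Ta+\varepsilon^2\omega a-\varepsilon^2G_N. \tag{18}
$$

Here $G_N$ is a local expression of the same kind, polynomial in $\varepsilon$. It is $O(1)$, since every term contains $a$, $\bar a$ or one of their derivatives.

#### 2. Calculation of the planar residual

Take $N=4$ and $E=\varepsilon^2F$, with $F=O(1)$. We claim that

$$
\begin{gathered}
r=\varepsilon^3F+\varepsilon^2\omega a-\varepsilon^2e^{-i\theta/\varepsilon}\mathcal C+r_*,\qquad r_*=O(\varepsilon^4),\qquad\mathrm{Im}(\bar ar_*)=O(\varepsilon^5),\\
\|f\|_z^2=n+O(\varepsilon^4).
\end{gathered}\tag{19}
$$

It suffices to check this where $a\ne0$. Indeed, eliminate the time derivatives of $a$ and $\theta$ by Eq. (15). Then $r_*$ and $\|f\|_z^2-n$ are polynomials in $\varepsilon$. Their coefficients are smooth functions of $a,\nabla\theta,\omega,F$ and their derivatives, regarded as independent variables. A coefficient that vanishes for $a\neq0$ vanishes identically, and the remaining coefficients are bounded in $\mathcal S$. In the rest of this subsection, orders refer to these power series.

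Introduce

$$
\mathbf v=\varepsilon\,\mathrm{Im}(\nabla\Phi/\Phi),\qquad D=\partial_t+\mathbf v\cdot\nabla,\qquad\dot n=Dn.
$$

Write $P=f/a=\chi+i\varepsilon p+\varepsilon^2y$ and $\omega+\varepsilon F/a=A_1+i\varepsilon A_2$, with real $p,y,A_1,A_2$. Equations (17) and (18) become

$$
(\varepsilon^2A_1+i\varepsilon^3A_2)P+i\varepsilon DP+\frac{\varepsilon^2}{2n}\nabla\cdot(n\nabla P)-\big[h+n(|P|^2-\chi^2)\big]P=\frac ra\chi+O(\varepsilon^5). \tag{20}
$$

Since $\Sigma\Phi/\Phi=\dot n-i\varepsilon|\nabla n|^2/2n$, the last term of Eq. (16) gives

$$
\langle\chi,p\rangle=O(\varepsilon^2),\qquad2\langle\chi,y\rangle=-\dot n^2\|u\|_z^2+O(\varepsilon^2).
$$

Applying $\Pi$ to the imaginary part of Eq. (20) yields $p=\dot nu+O(\varepsilon^2)$. Therefore $\|P\|_z^2=1+O(\varepsilon^4)$, which is the last relation in Eq. (19). Moreover,

$$
\mathrm{Im}\langle P,\nabla P\rangle=-\varepsilon m\dot n\nabla n+O(\varepsilon^3).
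$$

Pair Eq. (20) with $P$ and take the imaginary part:

$$
\mathrm{Im}\frac ra=\varepsilon^3(A_2-\Gamma)+O(\varepsilon^5),\qquad\Gamma=\frac{\nabla\cdot(nm\dot n\nabla n)}{2n}. \tag{21}
$$

Next, pair the real part of Eq. (20) with $\gamma$, using Eq. (4):

$$
\mathrm{Re}\frac ra=\varepsilon^2(A_1-W_*)+O(\varepsilon^4), \tag{22}
$$

where

$$
W_*=\Big\langle\gamma,\ D(\dot nu)-\frac{\nabla\cdot(n\nabla\chi)}{2n}\Big\rangle+n\dot n^2\langle u,h'u\rangle.
$$

The required products are

$$
\langle\gamma,u\rangle=nm,\quad\langle\gamma,u'\rangle=-\frac m2+2n\langle\chi',u'\rangle,\quad\langle\gamma,\chi'\rangle=2n\kappa,\quad\langle\gamma,\chi''\rangle=n\kappa'-\kappa.
$$

With Eq. (6), they give

$$
W_*=nm\,D\dot n+\tfrac12(nm'-m)\dot n^2+W_\kappa. \tag{23}
$$

It remains to compare this with $\mathcal C$. We have the exact identity

$$
\bar\Phi\,\Sigma^\dagger(m\Sigma\Phi)=m|\Sigma\Phi|^2-i\varepsilon\nabla\cdot(m\bar\Phi\,\Sigma\Phi\,\nabla n).
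$$

Also, $n_t+\nabla\cdot(n\mathbf v)=O(\varepsilon^2)$ by Eq. (15), so the first two terms of $W$ add up to $nD(m\dot n)+O(\varepsilon^2)$. Consequently,

$$
\mathrm{Re}(\mathcal C/\Phi)=W_*+O(\varepsilon^2),\qquad\mathrm{Im}(\mathcal C/\Phi)=\varepsilon\Gamma. \tag{24}
$$

Equations (21), (22) and (24) prove Eq. (19).

### D. Solution of the two-dimensional equation in two runs

Fix inputs $a(0),\theta(0)\in\mathcal S$, independent of $\varepsilon$. We use the theory of Grenier [12], extended to harmonic potentials by Carles [13]. Since $\mu'>0$, Eqs. (15) form a symmetrizable hyperbolic system for $\mathrm{Re}\,a$, $\mathrm{Im}\,a$ and the gradient of expression (2), up to the skew-symmetric term $\varepsilon\Delta$. Its Sobolev estimates are thus uniform in $\varepsilon$, and have the following consequences.

1. At $\varepsilon=E=0$ the system, which describes a compressible Euler flow, has a regular solution on some interval $[0,T]$. We fix any such $T$.
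2. For given $\omega=O(1)$ and $E=O(\varepsilon)$, a regular solution exists on $[0,T]$ for all small $\varepsilon$.
3. Changing the right-hand sides by $O(\varepsilon^k)$ changes the solution by $O(\varepsilon^k)$.
4. If the right-hand sides have asymptotic expansions in $\varepsilon$, so does the solution.

The given sources simply add to the right-hand sides of those estimates. Schwartz decay follows by induction on the power of the weight, because commuting a weight with $\varepsilon\Delta$ lowers its degree.

Equation (13) takes the form (15) with $\omega=\mathcal W$ and $E=\varepsilon^2\mathcal F$, where

$$
\mathcal W=W-\tfrac12m\nu^2,\qquad\mathcal F=-\frac{1}{2\varepsilon}\big[\Sigma^\dagger(m\Sigma a)-m\nu^2a\big]. \tag{25}
$$

Both expressions are polynomial in $\varepsilon$.

In the first run, we solve Eqs. (15) with zero right-hand sides. In the second, we solve them with $\mathcal W$ and $\mathcal F$ evaluated on the first solution. The two solutions differ by $O(\varepsilon^2)$, so the second one obeys

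$$
\omega=\mathcal W[a,\theta]+O(\varepsilon^2),\qquad F=\mathcal F[a,\theta]+O(\varepsilon^2). \tag{26}
$$

Any regular exact solution of the system defined by Eq. (25) obeys Eq. (26) too. Since $\omega$ and $\mathcal W$ are real, Eqs. (19) and (26) imply

$$
r=O(\varepsilon^4),\qquad\mathrm{Im}(\bar ar)=O(\varepsilon^5). \tag{27}
$$

## III. Comparison with the three-dimensional equation

### A. The growth of deviations

A direct estimate for Eq. (1) allows deviations to grow as $e^{Ct/\varepsilon}$, which would make a small residual useless. We now obtain a growth rate independent of $\varepsilon$.

Let $\varphi$ be given by Eq. (16), and let $\psi=e^{i\theta/\varepsilon}\Psi$ be an even solution of Eq. (1). Set

$$
w=\Psi-f,\qquad q=|\psi|^2-|\varphi|^2,\qquad b=\nu\beta,\qquad Z=\partial_z-\ell-i\varepsilon b.
$$

We measure the deviation by

$$
\mathcal E=\tfrac12\|\varepsilon\nabla w\|^2+\tfrac12\|Zw\|^2+\tfrac12\|q\|^2+\varepsilon^2\|w\|^2. \tag{28}
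$$

Because $\langle w,hw\rangle=\frac12\|(\partial_z-\ell)w\|_z^2$ and $b$ is bounded,

$$
\varepsilon\|w\|_{\mathcal Q}\le C\mathcal E^{1/2}. \tag{29}
$$

Here the $\mathcal Q$ norm is taken in $L^2$ over the plane. It controls $\partial_zw$, $zw$ and $\sup_z|w|$.

Define

$$
\mathcal D=\partial_t+\nabla\theta\cdot\nabla+b\partial_z+\tfrac12(\Delta\theta+\partial_zb),\qquad\mathcal K=\tfrac12\sum_YY^\dagger Y,
$$

where $Y$ runs over $\varepsilon\partial_x,\varepsilon\partial_y,Z$. Expanding the product gives

$$
\tfrac12Z^\dagger Z=h+i\varepsilon\big(b\partial_z+\tfrac12\partial_zb\big)+\tfrac12\varepsilon^2b^2.
$$

With the real function $\Lambda=\delta-\varepsilon^2\omega-\varepsilon^2b^2/2$, Eqs. (1) and (17) now read

$$
i\varepsilon\mathcal Df=(\mathcal K+\Lambda)f+\rho,\qquad i\varepsilon\mathcal Dw=(\mathcal K+\Lambda)w+q\Psi-\rho. \tag{30}
$$

Subtracting the continuity equations for $\Psi$ and $f$ yields

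$$
q_t+\nabla\cdot(q\nabla\theta)+\partial_z(bq)=\frac2\varepsilon\mathrm{Im}\big(\bar\Psi\mathcal Kw+\bar w\mathcal Kf-\bar f\rho\big). \tag{31}
$$

Let $(\cdot,\cdot)$ be the 3D scalar product. Since $\mathcal D-\partial_t$ is skew-symmetric,

$$
\frac{d}{dt}(w,\mathcal Kw)=2\,\mathrm{Re}(\mathcal Kw,\mathcal Dw)+\sum_Y\mathrm{Re}(Yw,[\mathcal D,Y]w).
$$

This identity holds for finite combinations of the $e_k$ with Schwartz coefficients, with no boundary terms because $b|_{z=0}=0$. It extends by continuity to the solutions of Sec. II A.

When Eqs. (30) and (31) are inserted in $d\mathcal E/dt$, the terms $(2/\varepsilon)\mathrm{Im}(\mathcal Kw,q\Psi)$ and $(2/\varepsilon)\mathrm{Im}(q\Psi,\mathcal Kw)$ cancel. The result is

$$
\begin{aligned}
\frac{d\mathcal E}{dt}={}&\sum_Y\mathrm{Re}(Yw,[\mathcal D,Y]w)-\frac12\big(q,(\Delta\theta+\partial_zb)q\big)+2\varepsilon\,\mathrm{Im}(w,qf-\rho)\\
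&+\frac2\varepsilon\mathrm{Im}\big[(\mathcal Kw,\Lambda w-\rho)+(qw,\mathcal Kf)-(qf,\rho)\big].
\end{aligned}\tag{32}
$$

Every term without $\rho$ is bounded by $C\mathcal E$, as we now check.

*Commutators.* Equation (7) implies $\chi^{-1}\mathcal D\chi=\partial_t+\nabla\theta\cdot\nabla+b\partial_z+\frac12\Delta\theta$, as an operator identity. Since $\partial_z-\ell=\chi\partial_z\chi^{-1}$,

$$
\begin{aligned}
[\mathcal D,Z]&=-(\partial_zb)Z-i\varepsilon\big(b_t+\nabla\theta\cdot\nabla b+2b\,\partial_zb\big),\\
[\mathcal D,\varepsilon\partial_j]&=-(\partial_j\nabla\theta)\cdot\varepsilon\nabla-\varepsilon(\partial_jb)\partial_z-\tfrac\varepsilon2\partial_j(\Delta\theta+\partial_zb),\qquad j=x,y.
\end{aligned}
$$

By Eqs. (8) and (29), $\|[\mathcal D,Y]w\|\le C\mathcal E^{1/2}$.

*The term with $\Lambda$.* It equals $\varepsilon^{-1}\sum_Y\mathrm{Im}(Yw,[Y,\Lambda]w)$. Since $\delta=O(\varepsilon^2)$ in $\mathcal Q$, Eq. (8) gives $\|[Y,\Lambda]w\|\le C\varepsilon^2\|w\|_{\mathcal Q}$, and Eq. (29) applies.

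*The term with $\mathcal Kf$.* At order $\varepsilon$, Eq. (7) gives

$$
h\xi_1+ia\big(b\partial_z+\tfrac12\partial_zb\big)\chi=ia\nu\chi'-ia\nu\chi'=0.
$$

Hence $\sup_{x,y}\|\mathcal Kf\|_z\le C\varepsilon^2$, and the term is at most $C\varepsilon\|q\|\|w\|_{\mathcal Q}$.

The other terms without $\rho$ need only the boundedness of $f$, $\Delta\theta$ and $\partial_zb$. For those with $\rho$, write $(\mathcal Kw,\rho)=\frac12\sum_Y(Yw,Y\rho)$. Gronwall's inequality then gives

$$
\mathcal E(t)^{1/2}\le C\mathcal E(0)^{1/2}+C\sup_{[0,T]}\Big(\|\rho\|+\|\nabla\rho\|+\frac{\|Z\rho\|+\|\mathrm{Im}(\bar f\rho)\|}{\varepsilon}\Big). \tag{33}
$$

No smallness of $w$ has been assumed.

The energy also controls the column density. Put $k=\chi^2/\int\chi^4dz$, so that $(1-k)\chi\perp\chi$. Split $q=kq+(1-k)q$, and use $q=2\,\mathrm{Re}(\bar fw)+|w|^2$ and $f=a\chi+O(\varepsilon)$ in the second part:

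$$
\Big|\int q\,dz\Big|\le C\big(\|q\|_z+\|\Pi w\|_z+\varepsilon\|w\|_z+\|w\|_z^2\big).
$$

The gap of $h$ bounds $\|\Pi w\|$ by $C\mathcal E^{1/2}$. Ladyzhenskaya's inequality bounds the planar $L^2$ norm of $\|w\|_z^2$ by $C\|w\|\|\nabla w\|$. Therefore

$$
\Big\|\int q\,dz\Big\|\le C\big(\mathcal E^{1/2}+\varepsilon^{-2}\mathcal E\big). \tag{34}
$$

### B. The accuracy for zero-vorticity and vortex inputs

#### 1. The fourth order

Let $\Phi$ be the two-run solution of Sec. II D, or any regular solution of Eqs. (15) that obeys Eq. (26). Let $\varphi$ be its reconstruction with $N=4$, and let $\psi$ solve the 3D GPE with $\psi(0)=\varphi(0)$.

Since $Z(r\chi)=-i\varepsilon br\chi$, Eqs. (18) and (27) show that the supremum in Eq. (33) is $O(\varepsilon^4)$. Equations (19) and (34) then give our main result: *for all small $\varepsilon$ and $0\le t\le T$,*

$$
\boxed{\ \Big\|\int|\psi|^2dz-|\Phi|^2\Big\|\le C\varepsilon^4,\qquad\|\psi-\varphi\|\le C\varepsilon^3.\ } \tag{35}
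$$

The same bounds hold for every even input with $\mathcal E(0)\le C\varepsilon^8$. They require neither a small peak density nor a nonvanishing amplitude. In particular, they cover the vortex inputs $a(0)\propto(x+iy)^Se^{-x^2-y^2}$ for all $S=0,1,2,\dots$, and their elliptic deformations.

#### 2. Arbitrary order

Fix $N\ge2$ and set $\omega=0$. Solve Eqs. (15) first with $E=0$, calling this run $0$. In run $j=1,\dots,N-1$, take $E=\varepsilon G_N^{(j-1)}$, where the superscript means evaluation on the preceding run.

By induction, property 3 of Sec. II D shows that runs $j$ and $j-1$ differ by $O(\varepsilon^j)$. Equation (18) then gives, for the last run,

$$
r=\varepsilon^2\big(G_N^{(N-2)}-G_N^{(N-1)}\big)=O(\varepsilon^{N+1}).
$$

Let $\varphi$ be the reconstruction of that run, and let $\psi(0)=\varphi(0)$. By Eqs. (33) and (34), *for all small $\varepsilon$ and $0\le t\le T$,*

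$$
\big\||\psi|^2-|\varphi|^2\big\|+\Big\|\int\big(|\psi|^2-|\varphi|^2\big)dz\Big\|+\varepsilon\|\psi-\varphi\|\le C_N\varepsilon^N. \tag{36}
$$

Thus 2D evolution equations, together with static problems in $z$, approximate the 3D dynamics to any prescribed order.

### C. The accuracy limit of the NPSE

Consider an arbitrary equation of the NPSE type,

$$
i\varepsilon\hat\Phi_t=\Big[-\frac{\varepsilon^2}{2}\Delta+U+\hat\mu(|\hat\Phi|^2;\varepsilon)\Big]\hat\Phi, \tag{37}
$$

where $\hat\mu$ is smooth for $n,\varepsilon\ge0$ and $\hat\mu'>0$. The dependence on $\varepsilon$ allows the nonlinearity to be fitted to the trap.

Give $\hat\Phi$ and the two-run solution $\Phi$ the same input $\sqrt n$, with

$$
n=n_*e^{-R^2}\qquad\text{or}\qquad n=n_*e^{-R^2-R^4},\qquad R^2=x^2+y^2. \tag{38}
$$

Take $T>0$ small enough for both models, and let $\psi$ be as in Eq. (35). The difference $d=|\Phi|^2-|\hat\Phi|^2$ has an expansion $d_0+\varepsilon d_1+\varepsilon^2d_2+\dots$, by the theory in Sec. II D.

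Where $n>0$, Eqs. (24) and (26) give the hydrodynamic equations

$$
\begin{aligned}
n_t+\nabla\cdot(n\mathbf v)&=\varepsilon^2\nabla\cdot(nm\dot n\nabla n)+O(\varepsilon^4),\\
\mathbf v_t+\nabla\Big(\frac{|\mathbf v|^2}{2}+U+\mu-\frac{\varepsilon^2\Delta\sqrt n}{2\sqrt n}\Big)&=-\varepsilon^2\nabla W_*+O(\varepsilon^4).
\end{aligned}
$$

For Eq. (37), $\mu$ is replaced by $\hat\mu$ and the right-hand sides vanish. At $t=0$ we have $\mathbf v=0$, $\dot n=O(\varepsilon^2)$ and $D\dot n=n\Delta(U+\mu)+O(\varepsilon^2)$. Subtracting the two values of $n_{tt}$ and using Eq. (23), we obtain

$$
d_{tt}\big|_{t=0}=\nabla\cdot\big[n\nabla(\mu-\hat\mu)\big]+\varepsilon^2\big[n^2(nm\mu'-\kappa)\Delta^2n+\mathcal R\big]+O(\varepsilon^4). \tag{39}
$$

The term $\mathcal R$ depends only on $U$ and on derivatives of $n$ up to third order.

The function $nm\mu'-\kappa$ is analytic and nonzero at $n=0$, so its zeros are isolated. Choose $n_*>0$ away from them. At the origin, the two profiles (38) have the same derivatives up to third order, but their values of $\Delta^2n$ differ by $64n_*$. The coefficient of $\varepsilon^2$ in Eq. (39) therefore cannot vanish for both, whatever $\hat\mu$ is.

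Hence $d_2\not\equiv0$ for one of the profiles. Combining this with Eq. (35), we conclude that *for every model (37), at least one of the inputs (38) gives*

$$
\sup_{0\le t\le T}\Big\|\int|\psi|^2dz-|\hat\Phi|^2\Big\|\ge c\,\varepsilon^2 \tag{40}
$$

*for some $c>0$ and all small $\varepsilon$.* The choice $\hat\mu=\mu$ attains this order, because it is the first run of Sec. II D.

For the NPSE of Ref. [2], $\hat\mu=\mu_V$. With the Gaussian input, the leading term of Eq. (39) at the origin is $-4n_*^2(\mu'-\mu_V')$. By Eqs. (9)–(11) and analyticity, it is nonzero except at isolated values of $n_*$. Then $d_0\not\equiv0$, and *the left-hand side of Eq. (40) is bounded below by a positive constant as $\varepsilon\to0$.* This is compatible with the small discrepancies reported in Ref. [2], but it shows that weakening the planar trap at fixed $g\lambda^2$ does not remove the error. Table I collects the results.

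**Table I.** Error of the column density as $\varepsilon\to0$.

| Reduction | Error |
|---|---|
| NPSE of Ref. [2] | does not tend to zero, for generic Gaussian inputs |
| NPSE with the exact $\mu(n)$ | $O(\varepsilon^2)$, the best order of any model (37) |
| Eq. (13), two runs | $O(\varepsilon^4)$ |
| Scheme with $N$ runs | $O(\varepsilon^N)$ |

The obstruction in Eq. (39) has a simple meaning. On a uniform background, Eq. (13) gives the following relation between the phonon frequency $\varpi$ and wavenumber $K$:

$$
(1+\varepsilon^2n^2mK^2)\,\varpi^2=n\mu'K^2+\varepsilon^2\big(\tfrac14+n^2\kappa\big)K^4.
$$

The coefficient of $\varepsilon^2K^4$ in $\varpi^2$ is thus $\frac14-n^2(nm\mu'-\kappa)$, whereas every NPSE has $\frac14$. Such a modification of the dispersion by transverse motion is known for Thomas–Fermi cigars [19].

## IV. Conclusion

For the repulsive double-layer condensate in the 2D–3D crossover, we have derived the 2D equation (13), whose three coefficients are determined by the transverse GS. Its two-run solution reproduces the 3D column density with error $O(\varepsilon^4)$, including for inputs with vorticity. Further runs reach any order. Equations of the NPSE type cannot improve on $\varepsilon^2$, regardless of the choice of the local repulsive nonlinearity.

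The proofs require a prepared transverse profile and an amplitude that is smooth on the scale of the cloud. They hold while the limiting flow is smooth, which in a harmonic trap means less than a quarter of the planar period. They do not cover attractive interactions, sharp Thomas–Fermi edges, or vortex cores as narrow as the healing length. We have not proved well-posedness of the self-consistent form of Eq. (13), as the two-run solution does not need it.

Natural extensions are the flow after wave breaking, and a numerical evaluation of the constants in Eq. (35) at experimental aspect ratios.
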